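\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{flowthm}{Flow Theorem~\ref{thm:flow}}
\newtheorem*{spiralthm}{Spiral Theorem~\ref{thm:spiral}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb H}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\LL{\mathcal L}
\newcommand\KK{\mathcal K}
\newcommand\GG{\mathcal G}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\inte{int}

\begin{document}

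\title{CaTherine wheels with perfect fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sphere-filling curve $f:S^1\to S^2$ is \emph{noncrossing} if it is a uniform limit of embeddings. CaTherine wheels are noncrossing, and Calegari and Loukidou showed that those invariant under the fundamental group of a closed hyperbolic 3-manifold $M$ correspond to the pseudo-Anosov flows on $M$ without perfect fits.

We extend this bijection to all quasigeodesic pseudo-Anosov flows. Every invariant noncrossing curve carries a canonical pair of laminar relations, and the flows correspond exactly to the curves for which no chain of perfect fits crosses itself. The last condition cannot be dropped: we construct an invariant noncrossing curve that does not come from a flow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold, and let $G=\pi_1(M)$ act on $S^2=\partial\HH^3$. A \emph{$G$-curve} is an orientation-preserving action of $G$ on $S^1$ together with a continuous equivariant map $f:S^1\to S^2$ that is not constant on any interval. Such a map is surjective, since $G$ acts minimally on $S^2$. Two $G$-curves are \emph{conjugate} if they differ by an equivariant orientation-preserving homeomorphism of circles. A map $S^1\to S^2$ is \emph{noncrossing} if it is a uniform limit of embeddings.

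\subsection*{Flows}

The first $G$-curves were built by Cannon and Thurston \cite{CT} from fibrations. Frankel \cite{Frankel} and Fenley \cite{Fenley12,Fenley16} showed that every quasigeodesic pseudo-Anosov flow on $M$ produces one, from the endpoints of its orbits. We call it the \emph{curve of the flow}.

Calegari and Loukidou recently characterized the curves of flows \emph{without perfect fits}. They are the $G$-CaTherine wheels: the $G$-curves that take each closed interval onto a closed disk and its endpoints into the boundary of that disk. This is the first bijection in their $G$-Equivalence Theorem \cite[Theorem~6.32]{CL}. It leaves out many quasigeodesic flows, among them all Anosov flows on $M$ that are not $\R$-covered \cite{Fenley22}. In their introduction they ask for an intrinsic description of the curves of general flows, and in \cite[\S5]{CL} they propose a provisional notion of \emph{P-CaTherine wheel} for this purpose.

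We answer this question. We show that a noncrossing $G$-curve $f$ has a canonical \emph{splitting}. This is a pair of $G$-invariant laminar relations $\LL^\pm$ on $S^1$ whose classes fit together, in each fiber of $f$, in the pattern of a finite tree. A \emph{chain} is a sequence of distinct points $s_1,\dots,s_m$ in which consecutive points are related alternately by $\LL^+$ and $\LL^-$. Thus each interior point of a chain is a perfect fit. A chain is a \emph{spiral} if $\{s_1,s_2\}$ links $\{s_{m-1},s_m\}$ in $S^1$.

\begin{flowthm}
Let $M$ be a closed oriented hyperbolic 3-manifold with fundamental group $G$. Passing from a flow to its curve is a bijection between
\begin{enumerate}
\item quasigeodesic pseudo-Anosov flows on $M$, up to orbit equivalence homotopic to the identity; and
\item noncrossing $G$-curves without spirals, up to conjugacy.
\end{enumerate}
\end{flowthm}

A CaTherine wheel is noncrossing and its chains have at most two points, so this contains the bijection between wheels and flows in \cite{CL}. Spirals need only be looked for at fixed points of elements of $G$, and there are none if every nontrivial element fixes fewer than ten points of $S^1$ (Proposition~\ref{prop:periodic}).

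\subsection*{Spirals}

The simplest statement one could hope for is that \emph{every} noncrossing $G$-curve is the curve of a flow. This is false.

\begin{spiralthm}
There is a closed oriented hyperbolic 3-manifold whose fundamental group $G$ admits a noncrossing $G$-curve with a spiral. This curve is not the curve of any quasigeodesic pseudo-Anosov flow.
\end{spiralthm}

The example satisfies the provisional axioms for a P-CaTherine wheel (Remark~\ref{rem:provisional}), so those axioms admit more than the curves of flows. A curve with spirals still determines a pseudo-Anosov flow, on a closed 3-manifold that maps to $M$ with degree one (Theorem~\ref{thm:curve_to_flow}).

The theorem of Calegari and Loukidou has two further entries, zippers and uniform quasimorphisms, which we do not extend. The second has no direct extension. A flow with perfect fits has closed orbits that are, up to powers, freely homotopic with opposite orientations \cite{Fenley16}, so no quasimorphism increases linearly along all of its orbits. The role of the zipper is played here by a pair of dendrites mapping to $S^2$, but we do not characterize such pairs intrinsically.

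\subsection*{Earlier work}

Flows have been reconstructed from circle actions with a given pair of laminations by Baik--Wu--Zhao \cite{BWZ} and Frankel--Landry \cite{FL}. Barthelm\'e--Bonatti--Mann \cite{BBM} showed that a pseudo-Anosov flow is determined by its circle action, which gives the injectivity in the Flow Theorem; we include a short proof of that part. Our passage from laminar relations to a plane of geodesics follows \cite{FL} and \cite[\S6.4]{CL}. What is new is that the relations can be recovered canonically from the curve alone, that spirals are the only obstruction, and that they occur.

The metrics used to produce the relations are due to Kerbs, who attached them to pseudo-isotopies; see \cite[\S4.2]{CL}. Fenley--Mann--Potrie \cite{FMP} proved that $G$-curves with minimal action have uniformly finite fibers, and also raise the problem of classifying them. Buckminster \cite{Buckminster} constructed $G$-curves from Anosov foliations, and we do not know whether these are noncrossing. Our example is obtained by changing how a curve turns at its multiple points. This is suggested by the choice of connections in Meyer's construction for expanding Thurston maps \cite{Meyer}; see \cite{AHLZ} for perfect fits in that setting.

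\part{Point set topology}

\section{Splittings}\label{sec:splittings}

In this section there is no group, and $f:S^1\to S^2$ is a continuous surjection with finite fibers. Both $S^1$ and $S^2$ are oriented and carry round metrics. For standard facts about planar continua and dendrites see \cite{Kuratowski}. We also need the following.

\begin{theorem}[Moore \cite{Moore}, Youngs \cite{Youngs}]\label{thm:Moore}\leavevmode
\begin{enumerate}
\item Suppose a closed equivalence relation on $S^2$ has more than one class, and each class is connected with connected complement. Then the quotient is homeomorphic to $S^2$.
\item A continuous surjection $S^2\to S^2$ with connected fibers is a uniform limit of homeomorphisms. In particular it has degree $\pm1$.
\end{enumerate}
\end{theorem}

\subsection{Definitions}

Two disjoint subsets of $S^1$ are \emph{linked} if a pair of points in one separates a pair of points in the other. A \emph{laminar relation} is a closed equivalence relation on $S^1$ whose distinct classes are unlinked. Let $D$ be the closed unit disk and $H(A)\subset D$ the Euclidean convex hull of $A\subset S^1$. Distinct classes of a laminar relation have disjoint hulls.

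\begin{definition}[Splitting]
Let $\LL^\pm$ be laminar relations such that $f$ is constant on the classes of both. For $p\in S^2$ define a bipartite graph $\Gamma_p$ as follows. It has one vertex for each $\LL^+$-class and one for each $\LL^-$-class in $f^{-1}(p)$, singletons included. Each $s\in f^{-1}(p)$ is an edge, joining the two classes that contain $s$. The pair $\LL^\pm$ is a \emph{splitting} of $f$ if every $\Gamma_p$ is a tree.
\end{definition}

In a splitting, an $\LL^+$-class and an $\LL^-$-class share at most one point. Let $\Sigma=D^+\cup D^-$ be the sphere made of two copies of $D$ glued along $S^1$, and draw the hulls of the $\LL^\pm$-classes in $D^\pm$.

\begin{lemma}[Collapse]\label{lem:collapse}
The hulls of a splitting cover $\Sigma$. The map $F:\Sigma\to S^2$ that sends $H(A)$ to $f(A)$ is a uniform limit of homeomorphisms. In particular $f$ is noncrossing.
\end{lemma}
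\begin{proof}
Let $Y\supset S^1$ be the union of the hulls. A Hausdorff limit of classes lies in a class, so $Y$ is closed and $F:Y\to S^2$ is continuous. The fiber $F^{-1}(p)$ consists of finitely many convex polygons, possibly degenerate, glued at vertices according to the tree $\Gamma_p$. So it is connected and does not separate $\Sigma$.

Collapse each fiber to a point. By Theorem~\ref{thm:Moore} the quotient of $\Sigma$ is a 2-sphere. The image of $Y$ in it is homeomorphic to $F(Y)=S^2$, so it is the whole quotient by invariance of domain. Hence $Y=\Sigma$, and Theorem~\ref{thm:Moore}(2) applies.
\end{proof}

Let $T^\pm=S^1/\LL^\pm$, and factor $f=e^\pm\pi^\pm$ with $\pi^\pm:S^1\to T^\pm$. By the lemma, $\pi^\pm$ extends continuously to $D$ by collapsing the hulls.

Each $T^\pm$ is a dendrite, because any two of its points are separated by a third. Indeed, if $x,y\in D$ lie in different hulls, then the segment $xy$ meets a third hull. The complementary components of that hull are convex, so it separates $x$ from $y$.

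Dendrites are contractible, so all extensions of $\pi^\pm$ over a disk are homotopic rel boundary. Any choice of extensions, followed by $e^\pm$, therefore gives a map $\Sigma\to S^2$ with the same degree $\pm1$ as $F$. Here $\Sigma$ is oriented so that $\partial D^+=S^1$. We call the splitting \emph{positive} if this degree is $1$. The sign changes if we exchange $\LL^+$ with $\LL^-$, or reverse the orientation of $S^1$.

\subsection{Existence}

Suppose embeddings $f_n$ converge uniformly to $f$. Label the two closed disks bounded by $f_n(S^1)$ as $D_n^\pm$, in any way. Following Kerbs, let $d_n^\pm(s,t)$ be the infimum of the diameters of continua in $D_n^\pm$ that contain $f_n(s)$ and $f_n(t)$. For $s\ne t$ the infimum is unchanged if we use only arcs between these points with interior in $\inte D_n^\pm$.

The $d_n^\pm$ are metrics on $S^1$, and $d_n^\pm(s,t)\le\diam f_n([s,t])$. So they are equicontinuous, and a subsequence converges uniformly to a pair of pseudometrics $d^\pm$.

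\begin{proposition}[Existence]\label{prop:existence}
The relations $\LL^\pm=\{d^\pm=0\}$ are a splitting of $f$. Thus $f$ is noncrossing if and only if it has a splitting.
\end{proposition}
\begin{proof}
These are closed equivalence relations, and $f$ is constant on their classes. Continua in a disk that join linked pairs of boundary points must meet. So if $\{s,t\}$ links $\{u,v\}$ then $d^\pm(s,u)\le d^\pm(s,t)+d^\pm(u,v)$, and distinct classes are unlinked.

Suppose $\Gamma_p$ is disconnected. Then $f^{-1}(p)=U\sqcup V$, where $U$ and $V$ are nonempty and saturated for both relations. Choose closed round disks $B_n$ about $p$ that contain $f_n(f^{-1}(p))$ and have radii tending to $0$. The sets $f_n^{-1}(B_n)$ converge to $f^{-1}(p)$, so for large $n$ they split into disjoint compact sets $U_n\to U$ and $V_n\to V$. A shortest segment from $f_n(U_n)$ to $f_n(V_n)$ lies in $B_n$, and its interior misses $f_n(S^1)$. Hence it lies in $D_n^+$ or in $D_n^-$. In the limit a point of $U$ is related to a point of $V$, which is a contradiction.

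Suppose $\Gamma_p$ contains an embedded cycle, with edges $s_1,\dots,s_{2k}$. For each vertex of the cycle, join the $f_n$-images of its two edges by an arc through the interior of the corresponding disk $D_n^\pm$, with diameter tending to $0$. For large $n$ the arcs in the same disk are disjoint, since distinct classes are at positive $d^\pm$-distance. So the arcs form a Jordan curve $c_n$ with $\diam c_n\to0$. It meets $f_n(S^1)$ exactly at the points $f_n(s_i)$, and crosses it there. Hence $f_n$ maps some component of $S^1-\{s_1,\dots,s_{2k}\}$ into the small disk bounded by $c_n$. In the limit $f$ is constant on an interval, which is a contradiction.
\end{proof}

\subsection{Uniqueness}

A point $s\in S^1$ is \emph{simple} if $f^{-1}(f(s))=\{s\}$.

\begin{proposition}[Uniqueness]\label{prop:uniqueness}
If simple points are dense, then $f$ has at most one positive splitting.
\end{proposition}
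\begin{proof}
Fix a splitting. We first show that $f$ determines its nontrivial classes, if we ignore their signs.

Let $s,t,u\in f^{-1}(p)$ be distinct, and let $J$ be the interval with endpoints $s,t$ that misses $u$. Choose a short interval $[a,b]$ about $u$ that has simple endpoints and contains no other point of $f^{-1}(p)$. Close up $J$ to a loop $c$ in $\Sigma$ by a path in $F^{-1}(p)$ that follows the tree $\Gamma_p$ from $t$ to $s$. This loop crosses $[a,b]$ once if the edge $u$ lies between $s$ and $t$ in $\Gamma_p$, and misses $[a,b]$ otherwise. So $u$ lies between $s$ and $t$ exactly when $c$ is essential in $\Sigma-\{a,b\}$.

Since $a$ and $b$ are simple, $F$ restricts to a proper map of annuli
\[
\Sigma-\{a,b\}\to S^2-\{f(a),f(b)\}
\]
of degree $\pm1$, which is therefore an isomorphism on $\pi_1$. The image of $c$ is the loop $f|J$. Thus whether $u$ lies between $s$ and $t$ depends only on $f$. Two points of a fiber lie in a common class exactly when no third point lies between them. Pairwise adjacent edges of a tree have a common vertex. So the nontrivial classes are the maximal sets of at least two pairwise adjacent edges, and they depend only on $f$.

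Now let $\LL^\pm$ and $\KK^\pm$ be two splittings. For $x\in\inte D$ let $A(x)$ be the $\KK^+$-class whose hull contains $x$. It is nontrivial, so it is a class of exactly one of $\LL^+$ and $\LL^-$. Each alternative is a closed condition on $x$. For suppose that $x_n\to x$ and the $A(x_n)$ are $\LL^+$-classes. A Hausdorff limit of the $A(x_n)$ has at least two points, lies in $A(x)$, and lies in an $\LL^+$-class. So $A(x)$ is not an $\LL^-$-class.

Since $\inte D$ is connected, one alternative holds throughout. The hulls of $\KK^+$ cover $D$, so $\KK^+$ is $\LL^+$ or $\LL^-$, and then $\KK^-$ is the other one. Only one of these two labelings is positive.
\end{proof}

\subsection{The disk of a splitting}

Fix a splitting, and let $\bar P$ be the image of $(\pi^+,\pi^-):D\to T^+\times T^-$. Its points are the pairs $(A,B)$ of an $\LL^+$-class and an $\LL^-$-class with $H(A)\cap H(B)\ne\emptyset$. We regard $e^\pm$ as maps on $\bar P$, so that $e^+(A,B)=f(A)$ and $e^-(A,B)=f(B)$. The map $(e^+,e^-):\bar P\to S^2\times S^2$ has finite fibers.

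\begin{lemma}[Disk]\label{lem:disk}
The space $\bar P$ is a closed disk with boundary $S^1$. Its interior $P$ consists of the pairs $(A,B)$ that are disjoint and linked.
\end{lemma}
\begin{proof}
The fibers $H(A)\cap H(B)$ of $D\to\bar P$ are compact and convex, and each meets $S^1$ at most once. Put $D$ in a sphere and collapse them. By Theorem~\ref{thm:Moore} the quotient is a sphere. The circle $S^1$ embeds in it, and the exterior of $D$ is one complementary component. By the Schoenflies theorem $\bar P$ is a closed disk bounded by $S^1$. A pair $(A,B)$ lies on $S^1$ exactly when $A\cap B\ne\emptyset$.
\end{proof}

Put $P_0=\{x\in P: e^+(x)=e^-(x)\}$. Chains and spirals were defined in the introduction.

\begin{lemma}[Spirals are coincidences]\label{lem:coincidence}
The splitting has a spiral if and only if $P_0\ne\emptyset$. Every spiral has at least five points.
\end{lemma}
\begin{proof}
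Let $s_1,\dots,s_m$ be a spiral, so that $m\ge4$. The classes containing the pairs $\{s_i,s_{i+1}\}$ are the vertices of an embedded path of length $m-2$ in some $\Gamma_p$. The first and last are distinct and not adjacent, hence disjoint. They are linked, so they have opposite signs. Therefore $m$ is odd, and these two classes form a point of $P_0$.

Conversely let $(A,B)\in P_0$, and let $s_2,\dots,s_{m-1}$ be the edges of the path from $A$ to $B$ in their tree. Choose $s_1\in A$ in a different component of $S^1-B$ from $s_2$. Then choose $s_m\in B$ on the other side of $\{s_1,s_2\}$ from $s_{m-1}$. The result is a spiral.
\end{proof}

\part{Dynamics}

\section{Invariant curves}

In this section $f$ is a $G$-curve. Fix $o\in\HH^3$, and give $S^2$ the visual metric from $o$.

\subsection{Zooming}

A \emph{zoom} at $p\in S^2$ is a sequence $g_n\in G$ such that $g_n^{-1}o$ is within $\diam M$ of a point $y_n$, where $y_n\to p$ along a geodesic ray. Every point has a zoom. The last assertion of the next lemma is \cite[Corollary~1.5]{FMP} when the action is minimal.

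\begin{lemma}[Zoom]\label{lem:zoom}
There is $\eta>0$ such that, for every zoom $g_n$ at a point $p$ and every interval $I$ with $p\in f(I)$, the length of $g_nI$ is at least $\eta$ for large $n$. Consequently $g_n$ eventually moves any two points of $f^{-1}(p)$ at least $\eta$ apart, and the fibers of $f$ have at most $2\pi/\eta$ points.
\end{lemma}
\begin{proof}
Let $x\ne p$. The geodesic from $x$ to $p$ is asymptotic to the given ray, so for large $n$ its image under $g_n$ passes within $\diam M+1$ of $o$. Hence
\begin{equation}\label{eq:conical}
\dist(g_np,g_nx)\ge\delta\quad\text{for large }n,
\end{equation}
where $\delta>0$ depends only on $M$. Apply this to some $x\in f(I)-\{p\}$, and use the uniform continuity of $f$.
\end{proof}

\begin{lemma}[Minimality]\label{lem:minimal}
The action of $G$ on $S^1$ is minimal.
\end{lemma}
\begin{proof}
Suppose not, and let $I$ be a complementary interval of a nonempty closed invariant set. The stabilizer $G_I$ of $I$ fixes the images of its endpoints, so it is cyclic. Since $f(I)$ is uncountable, it contains a point $p$ outside the limit set of $G_I$. Let $g_n$ be a zoom at $p$. Only finitely many complementary intervals have length at least $\eta$, so there is $l$ with $g_nI=g_lI$ for infinitely many $n$. For these $n$ we have $g_n^{-1}g_l\in G_I$ and $g_n^{-1}g_lo\to p$, which is a contradiction.
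\end{proof}

\subsection{The canonical splitting}

\begin{theorem}[Canonical splitting]\label{thm:canonical}
Let $f$ be a noncrossing $G$-curve. Then simple points are dense, $f$ has a unique positive splitting, and this splitting is $G$-invariant.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:zoom} and Proposition~\ref{prop:existence} there is a positive splitting $\LL^\pm$.

The action on $S^1$ is minimal. It has no invariant probability measure, since the action on $S^2$ has none. For such an action there is an orientation-preserving homeomorphism $\tau$ of finite order, commuting with $G$, such that every proper closed interval of $S^1/\langle\tau\rangle$ has arbitrarily short translates \cite[\S5.2]{Ghys}. We may take $\tau$ to be a rotation.

The set where $f\tau=f$ is closed and invariant. It contains every accumulation point of $(g^ns)_{n>0}$, provided the repelling fixed point of $g\ne1$ is neither $f(s)$ nor $f(\tau s)$. So it is all of $S^1$, and $f$ descends to a map $\bar f$ on $S^1/\langle\tau\rangle$.

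Let $I$ be an open interval in this quotient circle. The complement of $I$ has short translates, so its image under $\bar f$ is not all of $S^2$. Hence $I$ contains an entire fiber of $\bar f$. It follows that the open set $\{s:\diam\bar f^{-1}(\bar f(s))<\epsilon\}$ is dense for each $\epsilon>0$. By Baire's theorem the simple points of $\bar f$ are residual.

Suppose $\tau$ is not the identity. For uncountably many $s\in S^1$, the fiber of $f$ through $s$ is the $\tau$-orbit of $s$. Since $\Gamma_{f(s)}$ is connected, such an $s$ is related by $\LL^+$ or $\LL^-$ to some $\tau^js\ne s$. So there are arbitrarily close points $s,s'$ in different fibers with the same sign and the same $j$. But then $\{s,\tau^js\}$ links $\{s',\tau^js'\}$, which is impossible. Thus $\bar f=f$, and simple points are dense.

Proposition~\ref{prop:uniqueness} now gives uniqueness. Each $g\in G$ preserves both orientations, so $g\LL^\pm$ is again a positive splitting of $f$. This gives invariance.
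\end{proof}

From now on, the chains and spirals of $f$ are those of this splitting. The group $G$ acts on $T^\pm$ and on $\bar P$, and the maps $e^\pm$ are equivariant.

\begin{remark}\label{rem:provisional}
A noncrossing $G$-curve satisfies Provisional Definition~5.4 of \cite{CL}. Let $J$ and $J^c$ be complementary closed intervals. Since simple points are dense, $\inte f(J)=S^2-f(J^c)$. This open set has connected complement, so its components are disks. It is dense in $f(J)$, because it contains the images of the simple points of $\inte J$. It misses $f(\partial J)$. These are the first three axioms. The fourth forbids essential crossings, which are obstructions to approximating $f$ by embeddings.
\end{remark}

\begin{proposition}[Periodic spirals]\label{prop:periodic}
If a noncrossing $G$-curve has a spiral, then it has one that is fixed pointwise by a nontrivial element of $G$ with at least ten fixed points in $S^1$.
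\end{proposition}
\begin{proof}
Let $s_1,\dots,s_m$ be a spiral over $p$, and let $g_n$ be a zoom at $p$. Pass to a subsequence so that $g_ns_i\to t_i$ and $g_no\to b\in S^2$. Then $g_n\to b$ locally uniformly off $p$, and $g_n^{-1}\to p$ locally uniformly off $b$. By Lemma~\ref{lem:zoom} the $t_i$ are distinct, so they form a spiral. By \eqref{eq:conical} we have $f(t_i)\ne b$.

Choose disjoint closed intervals $J_i$ about the $t_i$ with $b\notin f(J_i)$. Then $f(g_n^{-1}J_i)\to p$, so the intervals $g_n^{-1}J_i$ shrink to the points $s_i$. Fix $n$ with $g_ns_i\in\inte J_i$ for all $i$. For large $l$, the element $h=g_ng_l^{-1}$ maps each $J_i$ into its interior. The limits $\lim_k h^kt_i\in J_i$ form a spiral fixed by $h$. There is a further fixed point in each of the $m\ge5$ gaps between the $J_i$.
\end{proof}

\section{Pseudo-Anosov flows}

\subsection{Definitions}

A flow $\phi_t$ without stationary points on a closed manifold is \emph{expansive} if for each $\epsilon>0$ there is $\rho>0$ with the following property. If $\dist(\phi_tz,\phi_{\sigma(t)}z')<\rho$ for all $t$, where $\sigma$ is an increasing homeomorphism of $\R$ fixing $0$, then $z'=\phi_sz$ with $|s|<\epsilon$. In dimension three, expansive flows are topological pseudo-Anosov flows \cite{IM,Paternain}; see also \cite{BM}. On a hyperbolic manifold they are transitive \cite{Mosher}, hence orbit equivalent to smooth pseudo-Anosov flows \cite{Shannon,AT}, and we do not distinguish the two notions. Orbit equivalences preserve the direction of the flow.

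A flow on $M$ is \emph{quasigeodesic} if its orbits lift to quasigeodesics in $\HH^3$. Let $X$ be a quasigeodesic pseudo-Anosov flow, and let $O$ be the space of lifted orbits. We use the following known facts.

\begin{enumerate}
\item[(F1)] The space $O$ is a plane, and the lifted flow is conjugate to the vertical flow on $O\times\R$. The stable and unstable foliations project to transverse singular foliations of $O$. Each point of a leaf lies on a line in that leaf that is properly embedded in $O$. A stable leaf meets an unstable leaf at most once. By transitivity, the translates of any leaf are dense in $O$. See \cite{FM,BM}.
\item[(F2)] The lifted orbits are uniform quasigeodesics. Their endpoints define continuous equivariant maps $e_X^\pm:O\to S^2$ that differ at every point \cite{Calegari}. The map $e_X^+$ is constant on stable leaves, and $e_X^-$ on unstable leaves.
\item[(F3)] There is an equivariant compactification of $O$ to a closed disk $\bar O$ on which $e_X^\pm$ extend continuously, and the extensions agree on $\partial O$ \cite{Frankel}.
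\end{enumerate}

We collapse any intervals of $\partial O$ on which the common boundary map is constant. This leaves $\bar O$ a disk, and the boundary map is then a $G$-curve $f_X$, the \emph{curve of $X$}. The orientation of $\partial O$ is fixed in Theorem~\ref{thm:flow_to_curve}.

\subsection{From curves to flows}

Let $f$ be a noncrossing $G$-curve. When there are perfect fits, different points of $P$ can have the same image under $(e^+,e^-)$. The next lemma says that zooming tells them apart. Fix metrics on $T^\pm$.

\begin{lemma}[Separation]\label{lem:separation}
There is $\kappa>0$ with the following property. If $A\ne A'$ are points of $T^+$ over the same $p\in S^2$, and $g_n$ is a zoom at $p$, then $\dist(g_nA,g_nA')\ge\kappa$ for large $n$. The same holds in $T^-$.
\end{lemma}
\begin{proof}
Consider the chains $s_1,\dots,s_m$ with $m\ge2$ whose points are pairwise at least $\eta$ apart, and whose first and last pairs are related by $\LL^-$. Their lengths are bounded and the relations are closed, so they form a compact space. For such a chain $\pi^+(s_1)\ne\pi^+(s_m)$, since otherwise the distinct edges $s_1,\dots,s_m$ would form a closed walk in a tree. By compactness these two points are at least some $\kappa>0$ apart.

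Now take the edges of the path from $A$ to $A'$ in $\Gamma_p$. By Lemma~\ref{lem:zoom}, their images under $g_n$ form such a chain for large $n$.
\end{proof}

Let $\tilde N$ be the space of pairs $(x,y)$, where $x\in P-P_0$ and $y\in\HH^3$ lies on the geodesic from $e^-(x)$ to $e^+(x)$. It is a line bundle over the surface $P-P_0$. It carries a $G$-invariant flow $\phi_t$ that moves $y$ at unit speed. Let $X_f$ be the induced flow on $N=\tilde N/G$.

\begin{theorem}[Flows from curves]\label{thm:curve_to_flow}
The space $N$ is a closed 3-manifold, not asserted to be connected, and $X_f$ is a topological pseudo-Anosov flow. The projection $N\to M$ has degree $\pm1$. If $f$ has no spirals, then this projection is homotopic to a homeomorphism, which makes $X_f$ a quasigeodesic flow on $M$ with orbit space $P$ and endpoint maps $e^\pm$.
\end{theorem}
\begin{proof}
The endpoints of the geodesics that meet a given compact set are at least some $\epsilon>0$ apart. The set $\{x\in\bar P:\dist(e^+(x),e^-(x))\ge\epsilon\}$ is a compact subset of $P-P_0$. So the equivariant projection $\tilde N\to\HH^3$ is proper. Hence $G$ acts freely, properly and cocompactly on $\tilde N$, and $N$ is a closed 3-manifold. It is oriented, because $G$ preserves the orientation of $\partial\bar P$.

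In the Klein model, map $\bar P\times[-1,1]$ to the closed ball by sending $\{x\}\times[-1,1]$ affinely to the chord from $e^-(x)$ to $e^+(x)$. On the boundary this map has degree $\pm1$, by \S\ref{sec:splittings}. The preimage of the open ball is $\tilde N$. So $\tilde N\to\HH^3$ and $N\to M$ have degree $\pm1$.

We next show that $X_f$ is expansive. Lift a Riemannian metric from $N$ to $\tilde N$. Let $E\subset\tilde N$ be the compact preimage of the closed ball of radius $\diam M$ about $o$. Given $\epsilon$, choose $\rho$ below the injectivity radius of $N$ so that any two points of $\tilde N$ at distance less than $\rho$ satisfy the following:
\begin{enumerate}
\item their projections to $\HH^3$ are less than $\epsilon$ apart; and
\item if one of them is in $E$, their coordinates in $T^+$ and in $T^-$ are less than $\kappa$ apart.
\end{enumerate}
Two orbits in $N$ that stay $\rho$-close have lifts that stay $\rho$-close. Let these start at $z$ and $z'$, and lie over $(A,B)$ and $(A',B')$. By (1) they project to the same oriented geodesic, so $f(A)=f(A')$ and $f(B)=f(B')$. Choose $g_n$ with $g_n\phi_n(z)\in E$. This is a zoom at $f(A)$, so (2) and Lemma~\ref{lem:separation} give $A=A'$. Negative times give $B=B'$. Thus $z'=\phi_sz$, and $|s|<\epsilon$ by (1).

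If there are no spirals, then $P_0=\emptyset$ by Lemma~\ref{lem:coincidence}, and $\tilde N\cong\R^3$. So $N$ is irreducible and $N\to M$ is a homotopy equivalence. It is homotopic to a homeomorphism by \cite{GMT}. The equivariant lift of this homeomorphism is at bounded distance from the projection $\tilde N\to\HH^3$, which sends orbits to unit speed geodesics. The remaining assertions follow.
\end{proof}

\subsection{From flows to curves}

Much of the next theorem can be extracted from Fenley's description of the sphere at infinity \cite{Fenley16}. We derive it from (F1)--(F3).

\begin{theorem}[Curves from flows]\label{thm:flow_to_curve}
Let $X$ be a quasigeodesic pseudo-Anosov flow on $M$. Then $f=f_X$ is noncrossing and has no spirals. The maps $e_X^\pm$ glue to a map of degree $\pm1$ from the double of $\bar O$ to $S^2$. If $\partial O$ is oriented so that this degree is $1$, then $X_f$ is orbit equivalent to $X$ by a homeomorphism homotopic to the identity.
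\end{theorem}
\begin{proof}
\emph{Step 1: $f$ is noncrossing.} By (F2), each lifted orbit lies within a uniform distance of the geodesic with the same endpoints. By (F3), both endpoints of an orbit near $s\in\partial O$ are near $f(s)$. So the homeomorphism $O\times\R\to\HH^3$ extends to a continuous surjection
\[
\Theta:\bar O\times[-\infty,\infty]\to\HH^3\cup S^2,
\]
with $\Theta(x,\pm\infty)=e_X^\pm(x)$, and $\Theta(s,t)=f(s)$ for $s\in\partial O$.

Let $U_n$ be nested open half-spaces of $\HH^3$ whose closures form a neighborhood basis at $p\in S^2$. Then $\Theta^{-1}(p)$ is the intersection of the nested continua $\overline{\Theta^{-1}(U_n)}$, so it is connected. Hence the glued map $F_X:\bar O^+\cup\bar O^-\to S^2$ has connected fibers. By Theorem~\ref{thm:Moore} it is a uniform limit of homeomorphisms $F_n$. So it has degree $\pm1$, and $f$ is noncrossing.

\emph{Step 2: the splitting.} Apply Proposition~\ref{prop:existence} to the embeddings $F_n|\partial O$, with $D_n^\pm=F_n(\bar O^\pm)$. Two points of $\partial O$ are related by $\LL^\pm$ exactly when they lie in the same component of a fiber of $e_X^\pm:\bar O\to S^2$. Indeed, the images of such a component under $F_n$ have diameter tending to $0$. Conversely, if $C_n\subset\bar O^\pm$ are continua with $\diam F_n(C_n)\to0$, then any Hausdorff limit of the $C_n$ is a continuum in a fiber.

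A component of a fiber that meets $O$ contains a leaf, so every component meets $\partial O$. Therefore $T^\pm$ is the quotient of $\bar O$ by the components of the fibers of $e_X^\pm$. With our choice of orientation the splitting is positive. We obtain a continuous equivariant map
\[
\Psi:\bar O\to T^+\times T^-
\]
that extends $(\pi^+,\pi^-)$ on $\partial O$ and satisfies $e^\pm\Psi=e_X^\pm$.

\emph{Step 3: $\Psi$ is injective.} First, the fibers of $e_X^\pm$ are nowhere dense. If $e_X^+$ were constant on an open set, then by (F1) every stable leaf would meet a translate of that set. The connected set $e_X^+(O)$ would be countable, hence a point fixed by $G$, which is impossible. The same argument applies to $e_X^-$.

We know that $\Psi$ is injective on $\partial O$. Let $x\in O$, with $p=e_X^+(x)$ and $q=e_X^-(x)$, and let $\hat A$ and $\hat B$ be the components through $x$ of the corresponding fibers. We must show that $\hat A\cap\hat B=\{x\}$. This set lies in $O$, since $p\ne q$. It contains no nondegenerate continuum. For in a product chart such a continuum would meet an interval of stable or of unstable plaques, and a fiber of $e_X^+$ or $e_X^-$ would have interior.

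Suppose then that $\hat A\cap\hat B$ is disconnected. By Janiszewski's theorem, two continua in the plane with disconnected intersection separate it. So there is a nonempty open set $W\subset O$ whose frontier in $\bar O$ lies in $\hat A\cup\hat B$. Choose $z\in W$ with $e_X^+(z)\notin\{p,q\}$, and take a proper stable line through $z$. Neither of its rays stays in $W$, because $f$ takes only the values $p$ and $q$ on $\overline W\cap\partial O$. The line misses $\hat A$. So it contains a segment $\sigma$ that meets $\hat B$ exactly in its two endpoints.

By Janiszewski's theorem again, there is a nonempty open set $W'\subset O$ with frontier in $\sigma\cup\hat B$. Choose $z'\in W'$ with $e_X^-(z')\ne q$. The closure of a proper unstable line through $z'$ misses $\hat B$, so both of its rays leave $W'$ through $\sigma$. Thus an unstable leaf meets a stable leaf twice, contrary to (F1).

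\emph{Step 4: conclusion.} Continua in a disk meet if their intersections with the boundary meet or link. So $\bar P\subset\Psi(\bar O)$. The map $\Psi^{-1}:\bar P\to\bar O$ is a map of disks that is the identity on the boundary, so it is surjective. Thus $\Psi:\bar O\to\bar P$ is a homeomorphism. Since $e_X^+\ne e_X^-$ on $O$, we get $P_0=\emptyset$, and $f$ has no spirals.

The orbit equivalence comes from a standard averaging argument; compare \cite{Barbot}. For $y\in\HH^3$ on the orbit $x\in O$, let $u(y)$ be the nearest point on the geodesic from $e_X^-(x)$ to $e_X^+(x)$. Let $\bar u(y)$ be the average of $u(X_ty)$ over $0\le t\le t_0$, in an arclength coordinate on that geodesic. Its derivative along the flow is $(u(X_{t_0}y)-u(y))/t_0$. By (F2) this is bounded below by a positive constant if $t_0$ is large. So $y\mapsto(\Psi(x),\bar u(y))$ is a continuous equivariant bijection $\HH^3\to\tilde N$ that preserves oriented orbits. It descends to the required orbit equivalence.
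\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[Flow Theorem]\label{thm:flow}
Let $M$ be a closed oriented hyperbolic 3-manifold with fundamental group $G$. The assignments $X\mapsto f_X$ and $f\mapsto X_f$ are inverse bijections between
\begin{enumerate}
\item quasigeodesic pseudo-Anosov flows on $M$, up to orbit equivalence homotopic to the identity; and
\item noncrossing $G$-curves without spirals, up to conjugacy.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:canonical} and~\ref{thm:curve_to_flow}, the map $f\mapsto X_f$ is well defined on conjugacy classes. By Theorem~\ref{thm:flow_to_curve} it sends $f_X$ to $X$. It remains to show that it is injective.

Suppose $X_{f_1}$ and $X_{f_2}$ are equivalent. The equivariant lift of the equivalence moves points of $\HH^3$ a bounded distance. So it induces an equivariant homeomorphism $\psi:P_1\to P_2$ with $e_2^\pm\psi=e_1^\pm$. The cluster set of $\psi$ at $s\in\partial\bar P_1$ is connected, and it lies in the finite fiber of $(e_2^+,e_2^-)$ over $(f_1(s),f_1(s))$. Hence it is a point, and $\psi$ extends continuously to $\bar P_1$. The same holds for $\psi^{-1}$.

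On the boundary we obtain an equivariant homeomorphism $\alpha$ with $f_2\alpha=f_1$. The maps from the doubles of $\bar P_1$ and $\bar P_2$ to $S^2$ both have degree $1$, and they correspond under $\psi$. So $\alpha$ preserves orientation.
\end{proof}

\section{Spirals}

In this section we prove the following.

\begin{theorem}[Spiral Theorem]\label{thm:spiral}
There is a closed oriented hyperbolic 3-manifold whose fundamental group $G$ admits a noncrossing $G$-curve with a spiral of five points. This curve is not the curve of any quasigeodesic pseudo-Anosov flow.
\end{theorem}

We start with a Cannon--Thurston curve that passes five times through each endpoint of an axis, and reconnect its strands at these two points. We do the same at every translate of the axis under a subgroup of finite index. If the translates are far apart, these changes converge.

\subsection{The initial curve}

Choose an orientation-preserving pseudo-Anosov homeomorphism of a closed oriented surface that has a five-pronged singularity \cite{MS}. Pass to a power that fixes this singularity and its prongs. Let $G_0$ be the fundamental group of the hyperbolic mapping torus, and let $f$ be its Cannon--Thurston map. By \cite{CT}, the invariant laminations give a splitting $\LL^\pm$ of $f$ in which every fiber is a single class of $\LL^+$ or of $\LL^-$.

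A lift of the singularity gives an $\LL^+$-class $f^{-1}(p)$ and an $\LL^-$-class $f^{-1}(q)$, each with five points, which alternate on $S^1$. They cut $S^1$ into closed intervals $I_1,\dots,I_{10}$, numbered cyclically so that $f$ runs from $p$ to $q$ on the odd ones. A lift $h\in G_0$ of the monodromy preserves every $I_j$. Its axis $\gamma_0$ joins $p$ to $q$. The fibration maps $h$ to a generator of $\mathbb Z$, so $\langle h\rangle$ is both the stabilizer of $\gamma_0$ and the centralizer of $h$.

Let $K_j$ be the union of the eight intervals other than $I_j$ and $I_{j+1}$. It is a closed interval, and $p,q\in f(K_j)$.

\begin{lemma}[Localization]\label{lem:localization}
There is $C>0$ such that for each $y\in\HH^3$, some $f(K_j)$ has diameter less than $Ce^{-\dist(y,\gamma_0)}$ in the visual metric from $y$.
\end{lemma}
\begin{proof}
Normalize $\{p,q\}=\{0,\infty\}$. A fiber of $f$ over $\C^*$ is unlinked with $f^{-1}(p)$ or with $f^{-1}(q)$, so it misses some $K_j$. Thus the $h$-invariant open sets $\C^*-f(K_j)$ cover $\C^*$. Since $\C^*/\langle h\rangle$ is compact, there is $\epsilon>0$ such that each disk $\{z:|z-\xi|<\epsilon|\xi|\}$ misses some $f(K_j)$. For $y\notin\gamma_0$, take $\xi$ to be the endpoint of the ray that leaves $\gamma_0$ perpendicularly and passes through $y$. Seen from $y$, the complement of this disk has diameter at most a constant times $e^{-\dist(y,\gamma_0)}$.
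\end{proof}

By Theorem~\ref{thm:canonical} there is $w\in S^2$ whose fiber lies in $\inte I_1$. Fix $\lambda\ge9$ with
\begin{equation}\label{eq:lambda}
\frac{4\pi}{\lambda-1}<\dist\bigl(w,f(S^1-\inte I_1)\bigr).
\end{equation}
Here and below we use the visual metric from a fixed point $o\in\gamma_0$.

For a translate $\gamma=g\gamma_0$ write $p_\gamma=gp$ and $q_\gamma=gq$, and put
\[
d_\gamma=\dist(o,\gamma),\qquad r_\gamma=Ce^{-d_\gamma}.
\]
Let $B_\gamma$ be the open disk of radius $r_\gamma$ about $p_\gamma$. The intervals $gI_j$ depend only on $\gamma$, and we call their endpoints the \emph{cut points} of $\gamma$. By Lemma~\ref{lem:localization}, one of the intervals $gK_j$ is mapped into $B_\gamma$. Call it $K_\gamma$.

\begin{lemma}[Sparse axes]\label{lem:sparse}
There is a subgroup $G<G_0$ of finite index such that any distinct $\gamma,\gamma'$ in the orbit $\GG=G\gamma_0$ with $d_\gamma\le d_{\gamma'}$ satisfy
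\begin{equation}\label{eq:sparse}
\dist(p_{\gamma'},\{p_\gamma,q_\gamma\})\ge\lambda r_{\gamma'}.
\end{equation}
In particular $B_{\gamma'}$ misses $p_\gamma$ and $q_\gamma$, and if it meets $B_\gamma$ then $r_{\gamma'}\le r_\gamma/2$. Moreover the members of $\GG$ are disjoint.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:sparse} fails for an endpoint $x$ of $\gamma$. Consider the points at distance $d_{\gamma'}$ from $o$ on the rays to $x$ and to $p_{\gamma'}$. They are within $\lambda C$ of each other. Since $d_\gamma\le d_{\gamma'}$, they are within a universal distance of $\gamma$ and of $\gamma'$ respectively. So $\dist(\gamma,\gamma')\le R$, where $R>0$ depends only on $\lambda C$.

Only finitely many double cosets $\langle h\rangle g\langle h\rangle$ have $\dist(\gamma_0,g\gamma_0)\le R$. In a residually finite group a centralizer is an intersection of subgroups of finite index. So some $G$ of finite index contains $\langle h\rangle$ and misses all the other such double cosets. This proves \eqref{eq:sparse} and the disjointness. Finally, if $B_\gamma$ meets $B_{\gamma'}$ then $\lambda r_{\gamma'}\le\dist(p_\gamma,p_{\gamma'})\le2r_\gamma$.
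\end{proof}

\subsection{Rerouting}

\begin{construction}[Rerouting]\label{con:rerouting}
Cut $S^1$ at the cut points of $\gamma_0$. Reglue the intervals, with their orientations, in the cyclic order
\begin{equation}\label{eq:order}
I_1,\ I_4,\ I_7,\ I_8,\ I_3,\ I_2,\ I_9,\ I_6,\ I_5,\ I_{10}.
\end{equation}
Odd and even indices alternate, so $f$ induces a continuous map on the new circle. The indices that are joined are
\begin{align*}
&\{1,10\},\ \{2,9\},\ \{3,8\},\ \{4,7\},\ \{5,6\}&&\text{over }p,\\
&\{1,4\},\ \{2,3\},\ \{5,10\},\ \{6,9\},\ \{7,8\}&&\text{over }q.
\end{align*}
In each row the pairs are unlinked in the cyclic order of $1,\dots,10$. Let $s_i$ be the junction of $I_i$ with $I_{11-i}$, for $1\le i\le5$. On the new circle these points occur in the order $s_1,s_4,s_3,s_2,s_5$. So $\{s_1,s_2\}$ links $\{s_4,s_5\}$.

For a finite set $\Phi\subset\GG$ containing $\gamma_0$, cut at the cut points of every $\gamma=g\gamma_0$ in $\Phi$, and join the ends of the intervals $gI_j$ by the same rule. The result is a closed oriented 1-manifold $S_\Phi$ with a continuous surjection $f_\Phi:S_\Phi\to S^2$.
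\end{construction}

\begin{lemma}[One step]\label{lem:step}
Each $S_\Phi$ is a circle. Suppose $\gamma\in\Phi-\{\gamma_0\}$ maximizes $d_\gamma$, and let $\Phi'=\Phi-\{\gamma\}$. Then there is an orientation-preserving identification of $S_{\Phi'}$ with $S_\Phi$ under which $f_{\Phi'}(s)$ and $f_\Phi(s)$ are either equal or both in $B_\gamma$. It is the tautological identification at points that map outside $B_\gamma$.
\end{lemma}
\begin{proof}
By induction $S_{\Phi'}$ is a circle. By Lemma~\ref{lem:sparse}, the interval $K_\gamma$ contains no cut point of a member of $\Phi'$, so it survives as an interval in $S_{\Phi'}$. It contains nine of the ten cut points of $\gamma$. Hence all ten have the same cyclic order in $S_{\Phi'}$ as in $S^1$. So $S_\Phi$ is obtained by rearranging ten arcs of $S_{\Phi'}$ in the order \eqref{eq:order}, and it is a circle.

Eight of these arcs map into $B_\gamma$, and so do the endpoints of the other two. Trim those two slightly at both ends, removing only points that map into $B_\gamma$. The trimmed arcs lie disjointly in both circles, and in both circles their complement maps into $B_\gamma$. Extend the identity map of the trimmed arcs to an orientation-preserving homeomorphism.
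\end{proof}

\begin{lemma}[Smoothing]\label{lem:smoothing}
For each $\epsilon>0$ there is an embedding $j:S_\Phi\to S^2$ within $\epsilon$ of $f_\Phi$ with the following property. For $1\le i\le4$, the points $j(s_i)$ and $j(s_{i+1})$ are joined by an arc of diameter less than $\epsilon$, and these four arcs lie alternately in the two closed disks bounded by $j(S_\Phi)$.
\end{lemma}
\begin{proof}
Let $F:\Sigma\to S^2$ be the extension of $f$ from Lemma~\ref{lem:collapse}. Collapse the pentagons $F^{-1}(p_\gamma)$ and $F^{-1}(q_\gamma)$ for $\gamma\in\Phi$. The quotient is a sphere $\Sigma'$, and $F$ descends to a map $F'$ with connected fibers. The image of $S^1$ is a finite graph. At each vertex, the ten edge germs occur in the cyclic order of their indices or in its reverse.

The pairs in Construction~\ref{con:rerouting} are unlinked. So in a small disk about each vertex we may replace the graph by five disjoint arcs that realize these pairs. This embeds $S_\Phi$ in $\Sigma'$. At the vertex over $p$ the five arcs are parallel and contain $s_1,\dots,s_5$ in that order. A transversal through these points lies alternately on the two sides of the embedded circle. Now compose with a homeomorphism close to $F'$, using Theorem~\ref{thm:Moore}.
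\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
\emph{Convergence.} For $t\ge0$ let $\Phi(t)$ be the finite set $\{\gamma\in\GG:d_\gamma\le t\}$. Given a finite $\Phi\supset\Phi(t)$, add its remaining members in order of increasing $d_\gamma$, and identify the successive circles by Lemma~\ref{lem:step}.

Follow the image of one point $s$. Each time it moves, it moves within the current disk $B_\gamma$. Two consecutive disks in which it moves must meet, so their radii decrease by a factor of at least two. The total displacement is therefore at most $4r_\gamma$, where $B_\gamma$ is the first disk in which it moves. In particular
\begin{equation}\label{eq:cauchy}
\dist(f_\Phi(s),f_{\Phi(t)}(s))\le4Ce^{-t}.
\end{equation}

Enumerate $\GG$ as $\gamma_0,\gamma_1,\dots$ in order of increasing $d_\gamma$. Let $f_n$ be the map for $\{\gamma_0,\dots,\gamma_n\}$, regarded as a map on $S_{\{\gamma_0\}}$. By the estimate above, the $f_n$ converge uniformly to a surjection $f_\infty$. If the image of $s$ first moves in $B_\gamma$, then $f_0(s)\in B_\gamma$. By \eqref{eq:sparse}, $f_0(s)$ is then at least $(\lambda-1)r_\gamma$ from $\{p,q\}$. Hence
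\begin{equation}\label{eq:relative}
\dist(f_\infty(s),f_0(s))\le\frac4{\lambda-1}\dist(f_0(s),\{p,q\}).
\end{equation}
It follows that $f_\infty$ and $f_0$ have the same fibers over $p$ and over $q$. With \eqref{eq:lambda}, it also follows that $f_\infty^{-1}(w)\subset\inte I_1$.

Collapse the intervals on which $f_\infty$ is constant. This gives $f_\infty=\hat f\mu$, where $\mu$ is a monotone map of circles and $\hat f$ is not constant on any interval. The ten points over $p$ and $q$ remain distinct.

\emph{Invariance.} Let $g\in G$ and $c=\dist(o,go)$. The map $gf_{\Phi(t)}$ is a reparameterization of $f_{g\Phi(t)}$, and $g\Phi(t)\supset\Phi(t-c)$ for $t\ge c$. By \eqref{eq:cauchy}, $gf_\infty$ is therefore a uniform limit of orientation-preserving reparameterizations of $f_\infty$. Since $\mu$ is a uniform limit of homeomorphisms, there are $\alpha_n\in\mathrm{Homeo}^+(S^1)$ with $\hat f\alpha_n\to g\hat f$ uniformly.

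A sequence of intervals has lengths tending to $0$ if and only if their $\hat f$-images have diameters tending to $0$. So the $\alpha_n$ and their inverses are equicontinuous. A subsequence converges to some $\alpha_g\in\mathrm{Homeo}^+(S^1)$ with $\hat f\alpha_g=g\hat f$.

This $\alpha_g$ is unique. For suppose $\tau\in\mathrm{Homeo}^+(S^1)$ satisfies $\hat f\tau=\hat f$. It permutes the ten arcs cut out by $\hat f^{-1}\{p,q\}$, and it preserves the one containing $\hat f^{-1}(w)$. So it has a fixed point. On any component of the complement of its fixed set, the forward orbits converge to one endpoint, and $\hat f$ would be constant there. Hence $\tau$ is the identity. By uniqueness $g\mapsto\alpha_g$ is an action, and $\hat f$ is a $G$-curve.

\emph{The spiral.} Apply Lemma~\ref{lem:smoothing} to $f_n$ with $\epsilon=1/n$ to get embeddings $j_n\to f_\infty$. Our identifications of circles preserve the points $s_i$, since $p$ lies in no $B_\gamma$ with $\gamma\ne\gamma_0$. Choose homeomorphisms $\mu_n\to\mu$ with $\mu_n(s_i)=\mu(s_i)$. The embeddings $j_n\mu_n^{-1}$ converge to $\hat f$, so $\hat f$ is noncrossing.

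The fibers of $\hat f$ are finite by Lemma~\ref{lem:zoom}, so Proposition~\ref{prop:existence} applies to this sequence. In the resulting splitting, the short arcs from Lemma~\ref{lem:smoothing} show that $\mu(s_1),\dots,\mu(s_5)$ is a chain. By Construction~\ref{con:rerouting} its first and last pairs are linked. By Theorem~\ref{thm:canonical} this splitting is the canonical one, up to exchanging signs. So $\hat f$ has a spiral, and by Theorem~\ref{thm:flow_to_curve} it is not the curve of a flow.
\end{proof}

The manifold in this example fibers, so it also carries curves without spirals. We do not know the answer to the following.

\begin{question}[Removing spirals]
If $G=\pi_1(M)$ admits a noncrossing $G$-curve, must it admit one without spirals? Equivalently, must $M$ carry a quasigeodesic pseudo-Anosov flow?
\end{question}

\end{document}
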